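# The singular limit of the Lyapunov exponent of a switched system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $\dot z=(\varepsilon^{-1}F(t)+G(t))z$ under arbitrary switching. Assuming only that the fast system $z'=Fz$ is Lyapunov stable, we prove that the maximal Lyapunov exponent converges as $\varepsilon\to0$. We identify the limit as the exponent of a reduced impulsive system, which gives a necessary and sufficient condition for uniform exponential stability. Without the assumption the limit need not exist. For the slow–fast systems of Chitour, Haidar, Mason and Sigalotti, we show that their lower bound is the exact limit, with optimal error $O(\varepsilon^{1/n})$ for $n$ slow variables. The method also shows that the joint spectral radius is directionally differentiable at every irreducible tuple, and gives a nonlinear averaging theorem with no ergodicity assumption.

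## 1. Introduction

Consider the system
$$\dot x=A(t)x+B(t)y,\qquad \varepsilon\dot y=C(t)x+D(t)y,\qquad x\in\mathbb R^n,\ y\in\mathbb R^m,\tag{1}$$
where $\sigma=(A,B,C,D)$ is an arbitrary measurable signal with values in a compact set. It is a special case of
$$\dot z=\big(\varepsilon^{-1}F(t)+G(t)\big)z,\qquad z\in\mathbb R^d,\tag{2}$$
with $(F,G)$ in a compact set. In (2), the splitting into slow and fast variables may depend on the mode, or may not exist at all. We call $z'=Fz$ the *fast system*.

Let $\lambda_\varepsilon$ be the maximal Lyapunov exponent. Following [1], the family is called

* *$\varepsilon$-ES* if all solutions satisfy $|z(t)|\le \kappa e^{-\delta t}|z(0)|$;
* *$\varepsilon$-EU* if some nonzero solution satisfies $|z(t)|\ge \kappa e^{\delta t}|z(0)|$.

In both cases the property must hold for every small $\varepsilon$, with $\kappa,\delta>0$ independent of $\varepsilon$. The basic questions are whether $\lambda_\varepsilon$ has a limit, and which $\varepsilon$-free system decides stability.

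### Previous results

Assume that $y'=Dy$ is exponentially stable under arbitrary switching. For a $T$-periodic signal $\sigma$, let $L$ be the unique $T$-periodic matrix solution of $L'=DL+C$, and put
$$\Lambda(T,\sigma)=\frac1T\int_0^T(A+BL)\,ds .$$
Let $\check\Sigma$ be the switched system whose modes are all these matrices. Chitour, Haidar, Mason and Sigalotti [1] proved that
$$\lambda(\check\Sigma)\le\liminf_{\varepsilon\to0}\lambda_\varepsilon\le\limsup_{\varepsilon\to0}\lambda_\varepsilon\le\lambda(\hat\Sigma).\tag{3}$$
Here $\hat\Sigma$ is the inclusion $\dot x\in\{Ax+By\}$, where $y$ ranges over the attractor of the fast equation with $x$ frozen.

The gap in (3) is real. For $\dot x=by$, $\varepsilon\dot y=-bx-y$ with $b=\pm1$, one has $\lambda(\hat\Sigma)=1$, although $x^2+\varepsilon y^2$ never increases.

For $n=m=1$, stability was characterized in [2]. For mode-dependent splittings with jumps, Haidar et al. [3] identify the limit under a fixed positive dwell time. Without dwell time they obtain a lower and an upper bound. Their upper bound assumes that the fast dynamics, sampled at the switching times, decay exponentially.

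Classical averaging [4, 5], which was applied to Lyapunov exponents in [6], describes singular limits by averaged differential inclusions. It requires a fixed splitting, and a fast system whose attainable long-run averages do not depend on its initial state.

The joint spectral radius is locally Lipschitz at irreducible families [7]. It is locally $1/d$-Hölder everywhere, as conjectured in [8] and proved in [9]. Such estimates control $\varepsilon\lambda_\varepsilon$, whereas convergence of $\lambda_\varepsilon$ itself is a differentiability statement.

### New results

1. If the fast system of (2) is Lyapunov stable, then $\lambda_\varepsilon$ converges to the exponent of a reduced system. The whole semigroup of transition matrices converges too (Theorem 1).
2. In the setting of [1], the limit is $\lambda(\check\Sigma)$, with optimal error $O(\varepsilon^{1/n})$ (Theorem 2).
3. The joint spectral radius has a first-order expansion at every nondefective tuple (Corollary 3).
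4. Reachable sets converge for nonlinear control systems whose fast flows are bounded in $C^{1,1}$ (Theorem 4).

If the fast system is exponentially unstable, then $\lambda_\varepsilon\to+\infty$, by continuity of the Lyapunov exponent. The only remaining case is an unbounded fast system with exponent zero. There the limit can fail to exist, even for (1) (Section 6).

## 2. Statements

### Setting

We use a formulation that covers continuous time, discrete time and jumps.

Fix a set of *letters* $a$, with durations $|a|\in[0,1]$ that are not all zero. Each letter carries real $d\times d$ matrices $P(a)$, $Q(a)$ and $P_\varepsilon(a)$. For a word $w=a_1\cdots a_k$, put $|w|=\sum|a_i|$. Extend $P$ and $P_\varepsilon$ multiplicatively, so that the rightmost letter acts first. Extend $Q$ by
$$Q(ww')=Q(w)P(w')+P(w)Q(w').$$
We make two assumptions.

* **(H1)** Uniformly in $a$, we have $\|Q(a)\|=O(|a|)$ and $\|P_\varepsilon(a)-P(a)-\varepsilon Q(a)\|\le\varepsilon\,\omega(\varepsilon)|a|$, where $\omega(\varepsilon)\to0$.
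* **(H2)** $\sup_w\|P(w)\|<\infty$.

For (2), the letters are the signals of length at most $1$ in the fast time $s=t/\varepsilon$, and $P_\varepsilon(w)$ is the transition matrix of $z'=(F+\varepsilon G)z$. With $T=|w|$,
$$P(w)=\Phi_F(T,0),\qquad Q(w)=\int_0^T\Phi_F(T,s)G(s)\Phi_F(s,0)\,ds.$$
Here (H1) is automatic, and (H2) is Lyapunov stability of the fast system.

Jumps are letters of duration zero. Compulsory jumps at switching times, as in [3], are covered when there are finitely many modes. One uses a copy of $\mathbb R^d$ for each mode, and lets each letter annihilate the copies on which it is not allowed.

Give $\mathbb R_+\times M_d(\mathbb R)$ the product $(t,\Phi)(t',\Phi')=(t+t',\Phi\Phi')$. Put
$$\mathcal G_\varepsilon=\{(\varepsilon|w|,P_\varepsilon(w)):w\text{ a word}\},\qquad 
\lambda_\varepsilon=\inf\Big\{\mu:\sup_{(t,\Phi)\in\mathcal G_\varepsilon}e^{-\mu t}\|\Phi\|<\infty\Big\}.\tag{4}$$
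For (2), this is the usual maximal Lyapunov exponent.

### The reduced system

Let $\mathcal S$ be the closure of $\{P(w)\}$. Let $\mathcal J$ be the set of all limits
$$\lim_{k\to\infty}\Big(P(w_k),\frac{Q(w_k)}{|w_k|}\Big),\qquad |w_k|\to\infty .$$
A *reduced mode* is a pair $(E,\Lambda)\in\mathcal J$ with $E^2=E$ and $\Lambda=E\Lambda E$.

The *reduced system* has two kinds of moves. It may jump by any $S\in\mathcal S$. It may also choose a reduced mode, project by $E$, and follow $\dot z=\Lambda z$ in the range of $E$.

Formally, $\mathcal G_0$ is the closed semigroup generated by the elements $(0,S)$ and $(t,Ee^{t\Lambda})$, $t\ge0$. Its exponent $\lambda_0$ is defined as in (4).

Convergence of sets is meant in the Kuratowski sense. The *upper limit* consists of the limits along sequences $\varepsilon_k\to0$. The *lower limit* consists of the points whose distance to the sets tends to zero, and it is always closed. The sets converge if the two limits coincide.

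**Theorem 1.** *Assume (H1) and (H2).*

*(a) $\mathcal G_\varepsilon\to\mathcal G_0$ as $\varepsilon\to0$.*

*(b) $\lambda_\varepsilon\to\lambda_0$. The limit is $-\infty$ if the fast system is exponentially stable, and finite otherwise.*

*(c) For each $\mu>\lambda_0$ there is $\kappa$ such that $\|\Phi\|\le\kappa e^{\mu t}$ for all small $\varepsilon$ and all $(t,\Phi)\in\mathcal G_\varepsilon$.*

*(d) System (2) is $\varepsilon$-ES if and only if $\lambda_0<0$. It is $\varepsilon$-EU if and only if $\lambda_0>0$.*

**Theorem 2.** *In (1), let $y'=Dy$ be exponentially stable under arbitrary switching. Let $r\le n$ be the number of irreducible diagonal blocks in a block triangular form of $\check\Sigma$. Then*
$$\lambda_\varepsilon=\lambda(\check\Sigma)+O\big(\varepsilon^{1/\max(2,r)}\big),$$
*and the error is $O(\varepsilon)$ if $n=1$. In particular, the error is always $O(\varepsilon^{1/n})$, and this exponent is optimal for every $n$.*

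*System (1) is $\varepsilon$-ES if and only if $\lambda(\check\Sigma)<0$, and $\varepsilon$-EU if and only if $\lambda(\check\Sigma)>0$.*

Write $\varrho$ for the joint spectral radius and $\rho$ for the ordinary spectral radius. A finite tuple $\mathbf A$ is *nondefective* if $\varrho(\mathbf A)>0$ and $\mathbf A/\varrho(\mathbf A)$ generates a bounded semigroup. Every nonzero irreducible tuple is nondefective [7].

**Corollary 3.** *If $\mathbf A$ is nondefective, there is a continuous, positively homogeneous function $\varrho'(\mathbf A;\cdot)$ such that*
$$\varrho(\mathbf A+\mathbf B)=\varrho(\mathbf A)+\varrho'(\mathbf A;\mathbf B)+o(\|\mathbf B\|).$$

For the nonlinear result, let $\Omega$ be a compact metric space. Let $f,g:\mathbb R^d\times\Omega\to\mathbb R^d$ be continuous and uniformly Lipschitz in $z$, with $g$ bounded and $D_zf$ continuous. For a measurable control $w:[0,T]\to\Omega$, let $\phi_w$ be the time-$T$ map of $z'=f(z,w)$.

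**Theorem 4.** *Suppose that $|\phi_w(0)|$, $\operatorname{Lip}\phi_w$ and $\operatorname{Lip}D\phi_w$ are bounded uniformly in $T$ and $w$. Then, for every $z_0$, the sets*
$$\{(t,z(t)):\ t\ge0,\ \dot z=\varepsilon^{-1}f(z,u)+g(z,u),\ z(0)=z_0,\ u\text{ measurable}\}$$
*converge as $\varepsilon\to0$.*

## 3. A two-sided pumping lemma

The main task is to reproduce, for every small $\varepsilon$, a behaviour seen along one sequence $\varepsilon_k\to0$. A signal cannot simply be repeated, because the fast motion may be irreversible. Repeating an almost closed loop also fails, because the closing errors accumulate.

Instead, we record at each instant the effect of both the past and the future of the signal. We then insert finitely many long loops that nearly preserve both.

The use of nonexpansiveness in place of ergodicity comes from the study of long-run values by Quincampoix and Renault [10]. Invariant measures are used for related problems in [11]. Those arguments follow the forward state only.

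Let $\mathcal U$ and $\mathcal V$ be compact metric spaces on which words act, on the right and on the left respectively. Let $q(U,w,V)$ take values in a finite-dimensional normed space and satisfy
$$q(U,ww',V)=q(U,w,w'V)+q(Uw,w',V),\qquad \|q(U,w,V)\|\le K|w|.\tag{5}$$
Assume that the three families of maps
$$U\mapsto Uw,\qquad V\mapsto wV,\qquad (U,V)\mapsto q(U,w,V)/|w|\quad(|w|>0),$$
indexed by $w$, are uniformly equicontinuous.

A *full family* is a family of words $(u_T)_{T>0}$ with $|u_T|/T\to1$ as $T\to\infty$. It is a *loop at $(U,V)$ with mean $Y$* if
$$Uu_T\to U,\qquad u_TV\to V,\qquad q(U,u_T,V)/T\to Y.$$

**Lemma 5.** *Suppose that $|w_k|\to\infty$, $w_kV_*\to\bar V$ and $q(U_*,w_k,V_*)/|w_k|\to\bar Y$.*

*(i) Along a subsequence there are factorizations $w_k=s_{0,k}\cdots s_{p,k}$, with $p\ge1$ fixed, such that the limits*
$$U^j=\lim_k U_*s_{0,k}\cdots s_{j-1,k},\qquad V^j=\lim_k s_{j,k}\cdots s_{p,k}V_*\qquad(1\le j\le p)$$
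*exist. There is a loop at each $(U^j,V^j)$, and the means $Y_j$ of these loops satisfy $\bar Y=\sum\beta_jY_j$, with $\beta_j>0$ and $\sum\beta_j=1$.*

*(ii) There is a full family $(\tilde w_T)$ with $\tilde w_TV_*\to\bar V$ and $q(U_*,\tilde w_T,V_*)/T\to\bar Y$.*

**Proof.** *Step 1: an invariant measure.* Cut $w_k=b_0\cdots b_{N-1}$ into blocks of duration in $[1,3]$, so that $N=N_k\to\infty$. Put
$$U_i^k=U_*b_0\cdots b_{i-1},\qquad V_i^k=b_i\cdots b_{N-1}V_*,$$
$$\xi_i^k=\big(U_i^k,\ V_i^k,\ |b_i|,\ q(U_i^k,b_i,V_{i+1}^k)\big)\qquad(0\le i<N).$$
These points lie in the compact space $X=\mathcal U\times\mathcal V\times[1,3]\times\{\|y\|\le3K\}$. Extend $\xi^k$ arbitrarily to an element of $X^{\mathbb N}$, and let $\vartheta$ be the shift.

Along a subsequence, the measures $\nu_k=N_k^{-1}\sum_{i<N_k}\delta_{\vartheta^i\xi^k}$ converge weakly to a shift-invariant probability measure $\nu$.

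If $\xi\in\operatorname{supp}\nu$, every neighbourhood $O$ of $\xi$ has $\liminf\nu_k(O)>0$. Hence there are indices $i(k)$ with
$$N_k-i(k)\to\infty,\qquad \vartheta^{i(k)}\xi^k\to\xi.\tag{6}$$

Write a general point as $\xi=(U_i,V_i,\tau_i,y_i)_{i\ge0}$. By (5),
$$\int(\tau_0,y_0)\,d\nu=\bar c\,(1,\bar Y),\qquad \bar c=\lim|w_k|/N_k\in[1,3].$$

*Step 2: good points.* Call $\xi\in\operatorname{supp}\nu$ *good* if it has two properties.

* The averages $l^{-1}\sum_{i<l}(\tau_i,y_i)$ converge. Write the limit as $c(\xi)(1,Y(\xi))$.
* For each set $O\ni\xi$ in a fixed countable base of open sets, $\{l:\vartheta^l\xi\in O\}$ has a positive asymptotic density.

Almost every point is good, by Birkhoff's theorem. To see positivity, let $Z$ be the invariant set on which the visiting frequency of $O$ is zero. Integrating that frequency over $Z$ gives $\nu(O\cap Z)=0$.

Birkhoff's theorem also gives $\int c(\xi)(1,Y(\xi))\,d\nu=\bar c(1,\bar Y)$. In finite dimensions, the mean of a bounded random vector lies in the convex hull of any set that contains it almost surely. So there are good points $\xi^{(1)},\dots,\xi^{(p)}$ and positive weights $\gamma_j$ with
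$$\bar c(1,\bar Y)=\sum_j\gamma_jc(\xi^{(j)})(1,Y(\xi^{(j)})).$$
Put $\beta_j=\gamma_jc(\xi^{(j)})/\bar c$ and $Y_j=Y(\xi^{(j)})$. Then $\sum\beta_j=1$ and $\sum\beta_jY_j=\bar Y$.

*Step 3: every good point gives a loop.* Let $\xi$ be good and let $l\ge1$. Consider the subword $b_{i(k)}\cdots b_{i(k)+l-1}$ of $w_k$, with $i(k)$ as in (6). Take $k$ large. By (5) and equicontinuity, we obtain a word $v_l$ such that
$$|v_l|\approx\sum_{i<l}\tau_i,\qquad U_0v_l\approx U_l,\qquad v_lV_l\approx V_0,\qquad q(U_0,v_l,V_l)\approx\sum_{i<l}y_i,$$
each with error at most $1/l$.

A set of integers with a positive asymptotic density meets $[x,(1+\gamma)x]$ for every $\gamma>0$ and all large $x$. By a diagonal choice over shrinking neighbourhoods, there are integers $l(T)\sim T/c(\xi)$ with $(U_{l(T)},V_{l(T)})\to(U_0,V_0)$. By equicontinuity, $u_T=v_{l(T)}$ is then a loop at $(U_0,V_0)$ with mean $Y(\xi)$.

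Now apply (6) to each $\xi^{(j)}$, obtaining indices $i_j(k)$. After passing to a subsequence and relabelling, $i_1(k)\le\dots\le i_p(k)$. Cutting $w_k$ at these positions proves (i).

*Step 4: insertion.* Let $u^j$ be the loops in (i). Choose $k=k(T)\to\infty$ along the subsequence, so slowly that $|w_k|/T\to0$. Then
$$\tilde w_T=s_{0,k}\,u^1_{\beta_1T}\,s_{1,k}\cdots u^p_{\beta_pT}\,s_{p,k}$$
is a full family.

By equicontinuity, $U_T\to U^j$ implies $U_Tu^j_{\beta_jT}\to U^j$. For $j<p$ it also implies $U_Ts_{j,k}\to U^{j+1}$. By induction, the prefix preceding $u^j_{\beta_jT}$ sends $U_*$ to a point tending to $U^j$.

The same induction from the right shows that the suffix following $u^j_{\beta_jT}$ sends $V_*$ to a point tending to $V^j$, and that $\tilde w_TV_*\to\bar V$.

Finally, expand $q(U_*,\tilde w_T,V_*)$ by (5). The words $s_{j,k}$ contribute at most $K|w_k|=o(T)$ in total. The $j$-th loop contributes $\beta_jTY_j+o(T)$. This proves (ii). ∎

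## 4. Proof of Theorem 1 and Corollary 3

Use the norm $\|z\|=\sup_w|P(w)z|$ and its operator norm. Then $\|S\|\le1$ on $\mathcal S$.

By (H1), there is $K$ such that $\|Q(a)\|\le K|a|$ and $\|P_\varepsilon(a)-P(a)\|\le K\varepsilon|a|$ for small $\varepsilon$. Put
$$\chi(t)=e^{Kt}-1-Kt.$$
Expanding products, and absorbing a constant into $\omega$, gives for $t=\varepsilon|w|$
$$\|Q(w)\|\le K|w|,\qquad \|P_\varepsilon(w)\|\le e^{Kt},\qquad
\|P_\varepsilon(w)-P(w)-\varepsilon Q(w)\|\le\chi(t)+t\omega(\varepsilon).\tag{7}$$
In particular, $\mathcal J$ is nonempty and compact, and $\|\Phi\|\le e^{Kt}$ on $\mathcal G_0$.

**Lemma 6.** *Let $(P,Q)\in\mathcal J$.*

*(i) There is a full family with $P(\tilde w_T)\to P$ and $Q(\tilde w_T)/T\to Q$.*

*(ii) For every $h>0$ there is $(h,\Gamma)\in\mathcal G_0$ with $\|\Gamma-P-hQ\|\le\chi(h)$.*

*(iii) If $P\ne0$, some reduced mode has $E\ne0$.*

**Proof.** Apply Lemma 5 with $\mathcal U=\mathcal V=\mathcal S$, $U_*=V_*=I$, and
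$$Uw=UP(w),\qquad wV=P(w)V,\qquad q(U,w,V)=UQ(w)V.$$
This gives (i).

Pass to a further subsequence so that $P(s_{j,k})\to S_j$. Then
$$P=S_0\cdots S_p,\qquad U^j=S_0\cdots S_{j-1},\qquad V^j=S_j\cdots S_p.$$

Fix $j$, and let $(W,Z)$ be a limit point of $(P(u^j_T),Q(u^j_T)/T)$. Then $U^jW=U^j$, $WV^j=V^j$ and $U^jZV^j=Y_j$. The words $(u_T^j)^N$ show that, for each $N\ge1$,
$$(W^N,Z_N)\in\mathcal J,\qquad Z_N=\frac1N\sum_{i=0}^{N-1}W^iZW^{N-1-i}.$$

Since $W$ is power bounded, its eigenvalues of modulus one are semisimple. Let $E_j$ be the corresponding spectral projection. Then $W^N\to E_j$ along some sequence $N\to\infty$, and we may assume that $Z_N\to\Lambda_j$ along it.

The sum $\sum_i\|W^i(I-E_j)\|$ is finite. Therefore $(I-E_j)Z_N$ and $Z_N(I-E_j)$ tend to zero, so $(E_j,\Lambda_j)$ is a reduced mode. It satisfies
$$U^jE_j=U^j,\qquad E_jV^j=V^j,\qquad U^j\Lambda_jV^j=Y_j.\tag{8}$$

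Put
$$\Gamma=S_0\,E_1e^{\beta_1h\Lambda_1}\,S_1\cdots E_pe^{\beta_ph\Lambda_p}\,S_p .$$
By (8), the constant term of its power series in $h$ is $P$, and the linear term is $h\sum\beta_jY_j=hQ$. The series is majorized by that of $e^{Kh}$, which gives (ii). Since $P=S_0E_1S_1\cdots E_pS_p$, (iii) follows. ∎

### Part (a)

*The upper limit is contained in $\mathcal G_0$.* Suppose that $\varepsilon_k\to0$, $\varepsilon_k|w_k|\to t$ and $P_{\varepsilon_k}(w_k)\to\Phi$. If $t=0$, then $\Phi\in\mathcal S$ by (7).

If $t>0$, fix $N$ and put $h=t/N$. Cut $w_k=w_{k,1}\cdots w_{k,N}$ with $\varepsilon_k|w_{k,i}|\to h$. Along a subsequence,
$$\big(P(w_{k,i}),Q(w_{k,i})/|w_{k,i}|\big)\to(P_i,Q_i)\in\mathcal J.$$
By (7) and Lemma 6(ii), $P_{\varepsilon_k}(w_{k,i})$ is within $2\chi(h)+o(1)$ of a matrix $\Gamma_i$ with $(h,\Gamma_i)\in\mathcal G_0$. Telescoping gives
$$\|\Phi-\Gamma_1\cdots\Gamma_N\|\le2Ne^{Kt}\chi(t/N).$$
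The right side tends to zero as $N\to\infty$. Hence $(t,\Phi)\in\mathcal G_0$.

*The lower limit contains $\mathcal G_0$.* The lower limit is a closed semigroup, so it suffices to check the generators. It contains each $(0,P(w))$, and hence each $(0,S)$.

Let $(E,\Lambda)$ be a reduced mode, let $t>0$, and put $h=t/N$. Take the full family for $(E,\Lambda)$ given by Lemma 6(i). By (7),
$$\|P_\varepsilon(\tilde w_{h/\varepsilon})-Ee^{h\Lambda}\|\le2\chi(h)+o(1).$$
The word $(\tilde w_{h/\varepsilon})^N$ therefore gives an element of $\mathcal G_\varepsilon$ with time $t+o(1)$. Its matrix is within $2Ne^{Kt}\chi(t/N)+o(1)$ of $Ee^{t\Lambda}$. Letting $N\to\infty$ finishes the proof of (a).

### Parts (b) and (c)

*Upper bound.* Let $\mu>\lambda_0$. Choose $T\ge1$ such that $\|\Phi\|\le\frac12e^{\mu t}$ for all $(t,\Phi)\in\mathcal G_0$ with $t\ge T$.

By (a) and compactness, for small $\varepsilon$ we have $\|\Phi\|\le e^{\mu t}$ for all $(t,\Phi)\in\mathcal G_\varepsilon$ with $T\le t\le2T$. Every element of $\mathcal G_\varepsilon$ is a product of such elements and one element with time less than $T$. This proves (c), with $\kappa=e^{(K+|\mu|)T}$. It follows that $\limsup\lambda_\varepsilon\le\lambda_0$.

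*Lower bound.* Let $\mu<\lambda_0$ and $\mathcal C=\{\Phi:(1,\Phi)\in\mathcal G_0\}$. Reduced flows can be cut at any time. So a product of generators with total time $t$ is a product of $\lfloor t\rfloor$ elements of $\mathcal C$ and one matrix of norm at most $e^K$. Hence $\varrho(\mathcal C)\ge e^{\lambda_0}$.

The Berger–Wang theorem [12] states that, for a bounded set $\mathcal C$,
$$\varrho(\mathcal C)=\sup_{k\ge1}\ \sup_{C_i\in\mathcal C}\rho(C_1\cdots C_k)^{1/k}.$$
So there is $(k,\Phi)\in\mathcal G_0$ with $k\ge1$ and $\rho(\Phi)>e^{\mu k}$. By (a) and continuity of $\rho$, for all small $\varepsilon$ there is
$$(t_\varepsilon,\Phi_\varepsilon)\in\mathcal G_\varepsilon\quad\text{with}\quad t_\varepsilon\to k,\quad \rho(\Phi_\varepsilon)>e^{\mu t_\varepsilon}.\tag{9}$$
Taking powers gives $\lambda_\varepsilon>\mu$. Thus $\lambda_\varepsilon\to\lambda_0$.

*Finiteness.* By submultiplicativity, the fast system is exponentially stable exactly when $\sup_{|w|\ge T}\|P(w)\|\to0$ as $T\to\infty$. In that case every reduced mode vanishes, and $\lambda_0=-\infty$.

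Otherwise Lemma 6(iii) gives a reduced mode with $E\ne0$. Then $\|Ee^{t\Lambda}\|\ge e^{-Kt}$, so $|\lambda_0|\le K$.

### Part (d)

The necessity of both conditions follows from (b). Sufficiency for $\varepsilon$-ES follows from (c).

Let $0<\mu<\lambda_0$, and repeat the signal in (9) periodically. There is a real vector $z_0\ne0$ with $\|\Phi_\varepsilon^lz_0\|\ge\rho(\Phi_\varepsilon)^l\|z_0\|$ for all $l$. For a real dominant eigenvalue, take an eigenvector. For a nonreal one with eigenvector $v$, take a vector $\operatorname{Re}(e^{i\theta}v)$ of least norm, as in [1].

For $(l-1)t_\varepsilon\le t\le lt_\varepsilon$, (7) gives
$$\|z(t)\|\ge e^{-Kt_\varepsilon}\|z(lt_\varepsilon)\|\ge e^{-Kt_\varepsilon}e^{\mu t}\|z_0\|.$$
Since $t_\varepsilon$ is bounded, the system is $\varepsilon$-EU. ∎

### Proof of Corollary 3

Normalize so that $\varrho(\mathbf A)=1$. Let $\mathbf B(\varepsilon)\to\mathbf B$, and take letters $i$ of duration one with $P_\varepsilon(i)=A_i+\varepsilon B_i(\varepsilon)$. Then
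$$\lambda_\varepsilon=\varepsilon^{-1}\log\varrho(\mathbf A+\varepsilon\mathbf B(\varepsilon)).$$
The limit $\lambda_0$ is finite and depends only on $\mathbf A$ and $\mathbf B$. Therefore
$$\varrho'(\mathbf A;\mathbf B):=\lambda_0=\lim_{\varepsilon\downarrow0,\ \mathbf B'\to\mathbf B}\frac{\varrho(\mathbf A+\varepsilon\mathbf B')-1}{\varepsilon}.$$
Because this joint limit exists for every $\mathbf B$, it is continuous in $\mathbf B$ and the convergence is uniform on the unit sphere. Positive homogeneity is clear. ∎

**Remark.** Suppose that in (1) the system $y'=Dy$ is merely Lyapunov stable. In the variables $(x,\sqrt\varepsilon\,y)$ and the time $t/\sqrt\varepsilon$, hypotheses (H1) and (H2) hold with small parameter $\sqrt\varepsilon$ and fast part $\operatorname{diag}(0,D)$. Hence $\sqrt\varepsilon\,\lambda_\varepsilon$ always has a finite limit.

## 5. Proof of Theorem 2

Throughout this section, constants in $O(\cdot)$ are independent of $\varepsilon$, of time and of the signal.

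Let $\|\Phi_D(s,s')\|\le ce^{-\alpha(s-s')}$ for $s\ge s'$. For a signal $\sigma$ in fast time, define
$$L_\sigma'=DL_\sigma+C,\qquad L_\sigma(0)=0,\qquad H_\sigma=A+BL_\sigma .$$
Both $L_\sigma$ and the periodic solutions used to define $\check\Sigma$ are bounded by $R=c\max\|C\|/\alpha$.

The closed convex hull $\mathcal K$ of the modes of $\check\Sigma$ is therefore compact. By the relaxation theorem, its exponent is $\check\lambda:=\lambda(\check\Sigma)$.

### Step 1: averages with bounded error

**Lemma 7.** *The following hold uniformly in $a\ge0$ and $T>0$.*

*(i) For every $\sigma$ there is $\Lambda\in\mathcal K$ with $\int_a^{a+T}H_\sigma=T\Lambda+O(1)$.*

*(ii) For every $\Lambda\in\mathcal K$, every signal on $[0,a]$ has a continuation with $\int_a^{a+T}H_\sigma=T\Lambda+O(1)$, uniformly in $\Lambda$.*

**Proof.** Consider two solutions of $L'=DL+C$ on an interval, driven by the same signal and with initial norms at most $R$. Their integrals of $A+BL$ differ by at most
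$$\kappa_0=2Rc\max\|B\|/\alpha.$$
Comparing with the periodic solution proves (i). The same bound reduces (ii) to the case $a=0$.

For (ii) we use Burago's halving argument [13], which is also used in homogenization [14]. Fix $\Lambda\in\mathcal K$ and put
$$e(T)=\inf_\sigma\Big\|\int_0^TH_\sigma-T\Lambda\Big\|.$$
Then $e(T)=o(T)$. To see this, approximate $\Lambda$ by a finite convex combination of modes of $\check\Sigma$, and run the corresponding periodic signals for proportional times.

By the Hobby–Rice theorem [15], given $k$ integrable functions on an interval, some union of at most $k+1$ subintervals carries half of each integral. Apply this on $[0,2T]$ to the constant $1$ and the $n^2$ entries of $H_\sigma$. Concatenating the selected pieces gives a signal $\sigma'$ of length $T$ with
$$\Big\|\int_0^TH_{\sigma'}-\frac12\int_0^{2T}H_\sigma\Big\|\le(n^2+2)\kappa_0 .$$
Hence $e(T)\le\frac12e(2T)+(n^2+2)\kappa_0$. Iterating, and using $2^{-j}e(2^jT)\to0$, gives $e(T)\le2(n^2+2)\kappa_0$. ∎

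### Step 2: removing the fast variable

We use the classical Riccati transformation. In fast time, let
$$L_\varepsilon'=DL_\varepsilon+C-\varepsilon L_\varepsilon(A+BL_\varepsilon),\qquad L_\varepsilon(0)=0 .$$
As long as $\|L_\varepsilon\|\le R+1$, variation of constants gives $L_\varepsilon=L_\sigma+O(\varepsilon)$. For small $\varepsilon$ this estimate therefore holds for all time.

The variable $\tilde y=y-L_\varepsilon x$ satisfies $\tilde y'=(D-\varepsilon L_\varepsilon B)\tilde y$. Return to slow time and write $H(t)=H_\sigma(t/\varepsilon)$. Then $|\tilde y(t)|\le ce^{-\alpha t/(2\varepsilon)}|y(0)|$, and $x$ solves the equation
$$\dot x=(A+BL_\varepsilon)x=(H+O(\varepsilon))x\tag{10}$$
with the added forcing term $B\tilde y$.

This has two consequences.

* Every solution of (10) is the $x$-component of a solution of (1), obtained by taking $y(0)=0$.
* Suppose that the transition matrices of (10) are bounded by $\kappa_\varepsilon e^{\mu(t-t')}$, for all signals and all $t\ge t'$, where $\mu>-\alpha/(2\varepsilon)$. Then $\lambda_\varepsilon\le\mu$, by variation of constants.

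If $n=1$, the transition matrix of (10) is $\exp\big(\int_{t'}^tH+O(\varepsilon)(t-t')\big)$. Lemma 7 then gives
$$\lambda_\varepsilon=\max\mathcal K+O(\varepsilon)=\check\lambda+O(\varepsilon).$$

### Step 3: reduction to the diagonal blocks

Choose a basis in which $\mathcal K$ is block upper triangular, with irreducible diagonal blocks $\mathcal K_1,\dots,\mathcal K_r$. Their exponents $\mu_i$ satisfy $\max_i\mu_i=\check\lambda$. For a matrix $M$, let $M^-$ be its strictly lower block part and $M^{\rm d}$ its block diagonal part.

The matrix $H$ need not be block triangular. However, $\Lambda^-=0$ on $\mathcal K$, so Lemma 7(i) gives
$$N(t):=\int_0^tH^-=O(\varepsilon)\qquad\text{for all }t\ge0.$$
The substitution $x=(I+N)\xi$ turns (10) into $\dot\xi=(H-H^-+O(\varepsilon))\xi$.

Put $\delta=\varepsilon^{1/r}$ and $\xi=\operatorname{diag}(I,\delta I,\dots,\delta^{r-1}I)\zeta$. This multiplies the $(i,j)$ block by $\delta^{j-i}$. Since $\varepsilon\delta^{1-r}=\delta$, we obtain
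$$\dot\zeta=(H^{\rm d}+O(\delta))\zeta .$$

Let $h=\sqrt\varepsilon$ and $\eta=\max(h,\delta)=\varepsilon^{1/\max(2,r)}$. Whenever $\int_t^{t+h}H=h\Lambda+O(\varepsilon)$, we have
$$\zeta(t+h)=\big(I+h\Lambda^{\rm d}+O(h\eta)\big)\zeta(t).\tag{11}$$
By Lemma 7(i), this always holds for some $\Lambda\in\mathcal K$. By Lemma 7(ii), any prescribed $\Lambda\in\mathcal K$ can be achieved, whatever the signal before time $t$. All our substitutions at time $t$ depend only on that earlier signal.

### Step 4: the two bounds

We use Barabanov's theorem [16, 7]. A compact convex irreducible set of matrices with exponent $\mu_i$ has a norm $v_i$ such that $e^{-\mu_it}v_i$ is nonincreasing along all trajectories, and is constant along some trajectory from each point.

Write $\Lambda^{(i)}$ for the $i$-th diagonal block of $\Lambda$. The first property gives
$$v_i\big((I+h\Lambda^{(i)})\zeta_i\big)\le(1+h\mu_i+O(h^2))\,v_i(\zeta_i)\qquad\text{for all }\Lambda\in\mathcal K.\tag{12}$$
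Averaging an extremal signal over $[0,h]$ gives, for each $\zeta_i$, some $\Lambda\in\mathcal K$ with
$$v_i\big((I+h\Lambda^{(i)})\zeta_i\big)\ge(1+h\mu_i-O(h^2))\,v_i(\zeta_i).\tag{13}$$

Let $v(\zeta)=\max_iv_i(\zeta_i)$. By (11) and (12),
$$v_i(\zeta_i(t+h))\le(1+h\mu_i+O(h\eta))\,v(\zeta(t)).\tag{14}$$
Iterating this and using Step 2 gives $\lambda_\varepsilon\le\check\lambda+O(\eta)$.

For the lower bound, call block $i$ *critical* if $\mu_i=\check\lambda$. Suppose that $v(\zeta(t))>0$ is attained at a critical block $i$, which we can arrange at $t=0$. Choose $\Lambda$ as in (13) and continue the signal so that (11) holds. Then
$$v_i(\zeta_i(t+h))\ge(1+h\check\lambda-O(h\eta))\,v(\zeta(t)).$$
By (14), every noncritical block has a smaller value at time $t+h$ when $\varepsilon$ is small. So the maximum is again attained at a critical block, and the construction can be repeated indefinitely. Hence $\lambda_\varepsilon\ge\check\lambda-O(\eta)$.

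The fast transition matrices of (1) are $\left(\begin{smallmatrix}I&0\\L_\sigma&\Phi_D\end{smallmatrix}\right)$, which are bounded. Thus Theorem 1 applies, and $\lambda_0=\check\lambda$. The stability criteria follow from Theorem 1(d).

### Step 5: optimality

Take the single mode
$$\dot x_i=-x_i+x_{i+1}\ \ (i<n),\qquad \dot x_n=-x_n+y-x_1,\qquad \varepsilon\dot y=x_1-y .$$
The reduced matrix is a Jordan block with eigenvalue $-1$, so $\check\lambda=-1$. The characteristic equation of the full system is
$$(s+1)^n(1+\varepsilon s)+\varepsilon s=0.$$
It has a root $s=-1+\varepsilon^{1/n}(1+o(1))$, so the exponent $1/n$ cannot be improved. ∎

## 6. Sharpness of Theorem 1

**The limit can fail to exist without (H2).** Let $b$ range over the compact set $\{0\}\cup\{3^{-k}:k\ge0\}$, and put
$$F_b=\begin{pmatrix}-b^2&2b\\0&-b^2\end{pmatrix},\qquad G_b=\begin{pmatrix}0&0\\2b&0\end{pmatrix}.$$
The fast system has exponent zero. It is unbounded, since $e^{F_b/b^2}$ has an entry equal to $2/(eb)$.

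For fixed $\varepsilon$, the matrices $F_b+\varepsilon G_b=-b^2I+2b\left(\begin{smallmatrix}0&1\\ \varepsilon&0\end{smallmatrix}\right)$ are simultaneously diagonalizable. Hence
$$\lambda_\varepsilon=\max_b\frac{-b^2+2b\sqrt\varepsilon}{\varepsilon}=1-\min_b\Big(1-\frac b{\sqrt\varepsilon}\Big)^2 .$$
For $k\ge1$, this equals $1$ when $\sqrt\varepsilon=3^{-k}$, and $3/4$ when $\sqrt\varepsilon=2\cdot3^{-k}$. If $G_b$ is replaced by $G_b-\frac78I$, the system alternates infinitely often between stability and instability as $\varepsilon\to0$.

The limit also fails to exist within the class (1). Consider
$$\dot x=2by_1,\qquad \varepsilon\dot y_1=-b^2y_1+2b(x+y_2),\qquad \varepsilon\dot y_2=-b^2(x+y_2).$$
The vector $z=(y_1,x+y_2)$ solves (2) with the modes $(F_b,G_b)$, and $\dot x=2bz_1$. So the exponent again oscillates between $3/4$ and $1$.

**There is no general rate in Theorem 1.** Take the scalar modes $(F,G)=(-b,\gamma(b))$ for $b\in[0,1]$, where $\gamma$ is continuous and increasing with $\gamma(0)=0$. Then $\lambda_\varepsilon=\max_b(\gamma(b)-b/\varepsilon)$ tends to $0$. But $\lambda_\varepsilon\ge\gamma(\varepsilon^2)-\varepsilon$, which can tend to zero arbitrarily slowly.

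## 7. Proof of Theorem 4

Words are now controls in fast time, composed so that $\phi_{ww'}=\phi_w\circ\phi_{w'}$. Let $\phi^\varepsilon_w$ be the time-$T$ map of $z'=f+\varepsilon g$, where $T=|w|$. Let $z_\varepsilon(s)$ be the trajectory starting from $z$.

Differentiating $s\mapsto\phi_{w|[s,T]}(z_\varepsilon(s))$ gives Alekseev's formula
$$\phi_w^\varepsilon(z)=\phi_w(z)+\varepsilon\int_0^TD\phi_{w|[s,T]}(z_\varepsilon(s))\,g(z_\varepsilon(s),w(s))\,ds .$$
Let $Q_w(z)$ be this integral for $\varepsilon=0$. The integrand is uniformly bounded and uniformly Lipschitz in the state. Put $t=\varepsilon|w|$. The formula and Gronwall's inequality give a constant $\kappa$ with
$$|\phi^\varepsilon_w-\phi_w|\le\kappa t,\qquad |\phi^\varepsilon_w-\phi_w-\varepsilon Q_w|\le\kappa t^2,\qquad \operatorname{Lip}\phi^\varepsilon_w\le\kappa e^{\kappa t}.\tag{15}$$

Let $\mathcal U$ be the closure of $\{\phi_w\}$ in $C^1_{\rm loc}$, which is compact by the Arzelà–Ascoli theorem. For a point $V_*\in\mathbb R^d$, let $\mathcal V$ be the closure of the bounded orbit $\{\phi_w(V_*)\}$. Put
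$$Uw=U\circ\phi_w,\qquad wV=\phi_w(V),\qquad q(U,w,V)=DU(\phi_w(V))\,Q_w(V).$$
The chain rule gives (5). The three families are uniformly equicontinuous, for two reasons: bounded sets have bounded orbits, and the maps $D\phi_w$ and $Q_w/|w|$ are uniformly bounded and Lipschitz. So Lemma 5 applies, with $U_*=\mathrm{id}$.

Let $(t,z)$ belong to the upper limit of the reachable sets. We show that it belongs to the lower limit. If $t=0$, then by (15) the point $z$ lies in the closure of $\{\phi_w(z_0)\}$, and the claim follows.

If $t>0$, fix $N$ and put $h=t/N$. Cut the approximating controls into $N$ consecutive pieces $w_{k,i}$ with $\varepsilon_k|w_{k,i}|\to h$. Along a subsequence, the states at the cuts converge to points $z_0,\dots,z_N=z$, and
$$\phi_{w_{k,i}}(z_{i-1})\to\bar V_i,\qquad Q_{w_{k,i}}(z_{i-1})/|w_{k,i}|\to\bar Y_i.$$
By (15), $|z_i-\bar V_i-h\bar Y_i|\le\kappa h^2$.

Apply Lemma 5(ii) with $V_*=z_{i-1}$ and $T=h/\varepsilon$. For every small $\varepsilon$, it gives a control of slow duration $h+o(1)$ that steers $z_{i-1}$ to within $2\kappa h^2+o(1)$ of $z_i$.

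Concatenate these controls and telescope, using the Lipschitz bound in (15). The resulting trajectory has duration $t+o(1)$ and ends within $2\kappa^2e^{\kappa t}t^2/N+o(1)$ of $z$. Since $N$ is arbitrary, $(t,z)$ lies in the lower limit. ∎
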